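\documentclass[abstract]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\der}[2]{\frac{\partial {#1}}{\partial {#2}}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the Classification of Pluri-Lagrangian Systems \\ in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the structure of pluri-Lagrangian $d$-forms (Lagrangian multiforms) of hyperbolic type for $d\ge3$. The coefficients are arbitrary analytic functions, subject only to an open nondegeneracy condition and to consistency of the multi-time Euler-Lagrange equations. For any number of fields, the interaction that couples more than two fields is the three-wave interaction of an associative algebra. For $d\ge4$ it splits into three-dimensional interactions in which the other directions are parameters, and no strongly nondegenerate system exists. For one scalar field the classification is complete and has a single entry: the three-form of the Darboux system, which generates the KP hierarchy.
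\end{abstract}

\section{Introduction}

Two lines of work on integrable systems lead to the question studied here.
\begin{itemize}
\item The first is classification by consistency. A lattice equation is regarded as integrable if it can be imposed in all coordinate planes of a larger lattice at once \cite{BS,N02}. For two-dimensional equations this requirement produces the ABS list \cite{ABS03}. For three-dimensional equations it leaves very few possibilities, which are of KP type \cite{TW,ABS12}.

\item The second is the variational formulation of consistency, which began with Lobb and Nijhoff \cite{LN}. The Lagrangian is a $d$-form on a multi-time of dimension $N>d$, and the action has to be critical on every $d$-dimensional surface. Suris and Vermeeren \cite{SV} derived the resulting equations for continuous systems of any order with $d\le2$, treated the potential KdV hierarchy, and proposed this \emph{pluri-Lagrangian} property as a definition of integrability.
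\end{itemize}

A definition of integrability raises the question of which systems satisfy it. For $d=2$ there are many, and large families come from classical $r$-matrices \cite{CSV}. It has been conjectured that $d$-forms describe integrable hierarchies for $d>2$ as well \cite{PV}. Here, however, the basic examples are all versions of one system. They are the three-forms of the lattice KP equation \cite{LNQ,BPS}, of the KP hierarchy \cite{SNC23}, and of the Darboux system
\begin{equation}\label{darboux}
\D_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct}).
\end{equation}
The last of these is due to Nijhoff \cite{N23}, who showed that it generates the KP hierarchy. A scalar Lagrangian for \eqref{darboux} was found recently by Xue, Ferapontov and Pavlov \cite{XFP}. The forms of higher degree proposed in \cite{MNR} are built from the same fields $\beta_{ij}$. To our knowledge, no classification of continuous pluri-Lagrangian systems with $d\ge3$ has been available.

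We show that this scarcity is forced by the variational principle. We consider systems of hyperbolic type, in which no direction of the multi-time is distinguished. They are the continuous analogues of equations on the elementary cubes of a lattice. We assume no Lax pair, no symmetry between the coefficients of the form, and no polynomial ansatz. The results are as follows.
\begin{itemize}
\item For $d\ge4$ there is no consistent strongly nondegenerate form, whatever the number of fields (Theorem \ref{thm-nogo}).
\item Under a weaker nondegeneracy condition, for all $d\ge3$, the terms that couple more than two fields are those of three-dimensional Darboux systems over associative algebras (Theorem \ref{thm-structure}). For first order three-forms, the full system is mapped to the matrix Darboux system (Theorem \ref{thm-lax}).
\item For one scalar field there is exactly one regular consistent form with $d\ge3$, up to point transformations, scaling and trivial terms (Theorem \ref{thm-scalar}).
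\end{itemize}

Several ingredients of the proofs have precursors.
\begin{itemize}
\item \emph{Simplex equations.} Our basic identity is a classical limit of the tetrahedron equation and its higher analogues \cite{Zam,BaSt,FM}. The link between the tetrahedron equation and three-wave systems is known \cite{BMS}. For $d=2$ the identity is the Yang-Baxter equation, whose relation to closedness of the Lagrangian is developed in \cite{CSV}.
\item \emph{Lax pairs from consistency.} Using one direction of the multi-time to produce a linear problem is an idea of \cite{BS,N02}.
\item \emph{Root graded Lie algebras.} That four indices force associativity is familiar from Lie algebras graded by the root system $A_3$ \cite{BM}.
\end{itemize}

\section{Pluri-Lagrangian systems of hyperbolic type}

\subsection{Definition}

Let $t=(t_1,\ldots,t_N)$ be the multi-time, $N\ge d+1$, and let $\D_k$ be the total derivative with respect to $t_k$. The letters $J$, $I$, $K$ denote sets of $d-1$, $d$ and $d+1$ directions, respectively. We call $J$ a \emph{face}. The quantities $\theta_J$, $\omega_J$, $p_J$, $L_I$, $H_I$, $x_I$ below are alternating in their indices, like $\d t_J$ and $\d t_I$. The fields do not depend on the order of their indices.

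A field is critical for $\int_\Sigma\cL$ on all $d$-dimensional surfaces $\Sigma$ if and only if $\delta\d\cL=0$ along it. This means that all partial derivatives of the coefficients of $\d\cL$ with respect to the jet variables vanish along the field. The criterion is known \cite{SV,SNC20,SNC23}, and we recall its proof in Appendix \ref{app}. We take it as the definition of a \emph{solution}, since it also makes sense over $\C$. All data are germs of holomorphic functions at a base point. Real analytic forms are included by complexification.

We study two kinds of forms.

\begin{defi}
For each face $J$, let $M_J$ be a manifold of positive dimension with a symplectic form $\omega_J=\d\theta_J$, and let $z_J(t)\in M_J$ be a field. A \emph{first order form} is
\begin{equation}\label{firstorder}
\cL=\sum_J z_J^*\theta_J\wedge\d t_J-\sum_I H_I\,\d t_I,
\end{equation}
where $H_I$ is a function of $t$ and of the fields $z_J$ with $J\subset I$. It is \emph{consistent} if every point $(t,z)$ near the base point lies on a solution.
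\end{defi}

Now let $u(t)\in\C^\nu$. For a set $G$ of directions, let $u_G$ be the derivative of $u$ taken once in each direction of $G$.

\begin{defi}
A \emph{potential form} is $\cL=\sum_I L_I\,\d t_I$, where $L_I$ is a function of $t$ and of the $u_G$ with $G\subset I$, whose Hessian with respect to $u_I$ is invertible. Put $x_I=\partial L_I/\partial u_I$. The \emph{corner equations} are
\begin{equation}\label{corner}
\Big(\sum_k\d t_k\Big)\wedge\sum_I x_I\,\d t_I=0.
\end{equation}
A point $\big(t,(u_G)_{|G|\le d}\big)$ is \emph{admissible} if it satisfies \eqref{corner}. The form is \emph{consistent} if the base point is admissible and every admissible point near it lies on a solution.
\end{defi}

The coefficient of $u_K$ in $\d\cL$ is the $K$-component of \eqref{corner}, so every solution satisfies the corner equations. In both definitions, consistency says that the multi-time Euler-Lagrange equations impose no hidden constraints on the initial values. Potential two-forms of this shape appear in \cite{FV}.

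The two kinds can be treated together. The general solution of \eqref{corner} is
\[
\sum_I x_I\,\d t_I=\Big(\sum_k\d t_k\Big)\wedge\sum_J p_J\,\d t_J .
\]
For $d=3$ this reads $x_{ijk}=p_{ij}+p_{jk}+p_{ki}$. Put $q_J=u_J$, $z_J=(q_J,p_J)$ and $\theta_J=p_J\cdot\d q_J$. The Legendre transform $H_I=x_I\cdot u_I-L_I$ is then a function of the $z_J$ with $J\subset I$ and of the \emph{background} $y=\big(t,(u_G)_{|G|\le d-2}\big)$. We set
\[
\cD_k=\der{}{t_k}+\sum_{|G|\le d-2,\;k\notin G}u_{G\cup\{k\}}\cdot\der{}{u_G}.
\]
For first order forms we set $y=t$ and $\cD_k=\partial/\partial t_k$.

\subsection{The classical simplex equation}

For $k\notin J$, define a vector field $X_{k,J}$ on $M_J$ by $\omega_J(\,\cdot\,,X_{k,J})=\d_JH_{kJ}$, where $\d_J$ is the differential along $M_J$. Put
\begin{equation}\label{E}
\cE=\frac12\sum_J\sum_{k,l\notin J}\omega_J(X_{k,J},X_{l,J})\,\d t_k\wedge\d t_l\wedge\d t_J+\sum_I\sum_{k\notin I}\cD_kH_I\,\d t_k\wedge\d t_I .
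\end{equation}
Inside a fixed set $K$ we use \emph{upper indices for omitted directions}. Thus $z^{kl}=z_{K\setminus\{k,l\}}$ and $H^k=\varepsilon_kH_{K\setminus k}$, where $\d t_k\wedge\d t_{K\setminus k}=\varepsilon_k\,\d t_K$. The function $H^k$ depends on the fields $z^{kl}$, $l\ne k$. The coefficient of $\d t_K$ in $\cE$ is
\begin{equation}\label{EK}
E_K=\sum_{k<l}\{H^k,H^l\}^{kl}+\sum_k\cD_kH^k,
\end{equation}
where $\{\cdot,\cdot\}^{kl}$ is, up to a sign, the Poisson bracket on $M^{kl}$. For potential forms we also write $x^k=\varepsilon_kx_{K\setminus k}$ and $w^k=u_{K\setminus k}=\partial H^k/\partial x^k$. Then the corner equation is $\sum_kx^k=0$, and
\begin{equation}\label{bracket}
\{H^k,H^l\}^{kl}=w^l\cdot\der{H^k}{q^{kl}}+w^k\cdot\der{H^l}{q^{kl}} .
\end{equation}

\begin{prop}\label{prop-simplex}
If $\cL$ is consistent, then $\cE$ depends on $t$ only.
\end{prop}

\begin{proof}
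For a first order form, completing the square gives
\[
\d\cL=\frac12\sum_J\sum_{k,l\notin J}\omega_J\big(\D_kz_J-X_{k,J},\,\D_lz_J-X_{l,J}\big)\,\d t_k\wedge\d t_l\wedge\d t_J-\cE .
\]
Differentiate with respect to $\D_lz_J$, and then with respect to the fields. We find that the solutions are the fields which satisfy
\begin{equation}\label{EL}
\D_kz_J=X_{k,J}\qquad(k\notin J)
\end{equation}
and along which $\delta\cE=0$. By consistency, $\delta\cE$ vanishes everywhere.

For a potential form, the derivatives of $L_I$ and $H_I$ with respect to their common arguments are opposite. Hence the coefficient of $\d t_K$ in $\d\cL$ is
\begin{equation}\label{dLpot}
\Big(\sum_kx^k\Big)\cdot u_K-E_K,
\end{equation}
with $E_K$ given by \eqref{EK} and \eqref{bracket}. Along a solution we get $\delta E_K=u_K\cdot\delta\sum_kx^k$. So for fixed $t$ the function $E_K$ is constant on the set of admissible points.
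\end{proof}

We will repeatedly use which variables occur in \eqref{EK}.
\begin{enumerate}[(V1)]
\item The bracket $\{H^a,H^b\}^{ab}$ involves only fields that have $a$ or $b$ as an upper index.
\item $\cD_aH^a$ is a sum of terms, each of which involves at most one field without the upper index $a$. For potential forms, that field enters through its $q$-component only.
\end{enumerate}

\subsection{Nondegeneracy}

Fix the background. Let $J$ be a face, $k\notin J$ and $I=J\cup\{k\}$. The other faces of $I$ are $J_m=I\setminus\{m\}$ with $m\in J$. Let $s=\{m,n\}\subset J$ be a pair. Differentiate $H_I$ with respect to the fields other than $z_J$, at least once in $z_{J_m}$ and at least once in $z_{J_n}$, and then fix all fields except $z_J$. Let $\cU_J^{k,s}$ be the span of the functions on $M_J$ obtained in this way. A space of functions on $M_J$ is \emph{complete} if their differentials span the cotangent space at the base point.

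\begin{defi}
The form $\cL$ is \emph{nondegenerate} if $\sum_s\cU_J^{k,s}$ is complete for all $J$ and $k\notin J$. It is \emph{strongly nondegenerate} if each $\cU_J^{k,s}$ is complete.
\end{defi}

Both conditions are open and hold for generic $H_I$. They coincide for $d=3$, since then $s=J$. Nondegeneracy says that every component of every field takes part in an interaction with two other fields. Some condition of this kind is necessary. For example, if $L_I$ is any function of $u_I$ alone, then $\d\cL$ vanishes to second order along every polynomial of degree $d$ that satisfies the corner equations. So this form is consistent for every $d$.

\section{The Darboux system}\label{sect-darboux}

We first describe the examples that will turn out to be universal.

\begin{defi}\label{def-algebra}
A \emph{Darboux algebra} on a set of at least four indices consists of finite-dimensional spaces $V_{ij}$, $i\ne j$, linear maps $*:V_{ij}\to V_{ji}$ with $a^{**}=a$, nondegenerate pairings $V_{ij}\times V_{ji}\to\C$, and bilinear products $V_{ij}\times V_{jk}\to V_{ik}$ for distinct $i,j,k$, such that
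\begin{enumerate}[(A1)]
\item $\langle a,b\rangle=\langle b,a\rangle=-\langle a^*,b^*\rangle$, \quad $(ab)^*=b^*a^*$, \quad $\langle ab,c\rangle=\langle a,bc\rangle$;
\item the products $V_{ij}V_{jk}$ span $V_{ik}$;
\item $(ab)c=a(bc)$ for $a\in V_{ij}$, $b\in V_{jk}$, $c\in V_{kl}$ with $i,j,k,l$ distinct.
\end{enumerate}
\end{defi}

By (A1) and (A2), an element $a\in V_{ij}$ with $aV_{jk}=0$ is zero. We identify $V_{ij}$ and $V_{ji}$ by $*$, so that $z_{ji}=z_{ij}^*$, and define a first order three-form by
\begin{equation}\label{cubic}
\omega_{ij}(v,v')=\langle v',v^*\rangle,\qquad H_{kij}=\langle z_{ik}z_{kj},z_{ji}\rangle .
\end{equation}

\begin{prop}\label{prop-darboux}
The three-form of a nonzero Darboux algebra is nondegenerate and consistent. Its multi-time Euler-Lagrange equations are $\D_kz_{ij}=z_{ik}z_{kj}$.
\end{prop}

\begin{proof}
By (A1), $\omega$ and $H$ are alternating and $X_{k,ij}=z_{ik}z_{kj}$. Nondegeneracy is (A2). Using (A1) only, the terms of $\cE$ that come from the faces $\{i,j\}$ and $\{k,l\}$ add up to $\d t_k\wedge\d t_l\wedge\d t_i\wedge\d t_j$ times
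\begin{equation}\label{assoc}
\langle z_{il}z_{lj},z_{jk}z_{ki}\rangle+\langle z_{kj}z_{jl},z_{li}z_{ik}\rangle
=\big\langle(z_{il}z_{lj})z_{jk}-z_{il}(z_{lj}z_{jk}),\,z_{ki}\big\rangle .
\end{equation}
So $\cE=0$ by (A3). Also by (A3), the expression $\D_l\D_kz_{ij}=(z_{il}z_{lk})z_{kj}+z_{ik}(z_{kl}z_{lj})$ is symmetric in $k$ and $l$. By Darboux's existence theorem for compatible systems of this type \cite[Livre III, Ch.~I]{Dar}, there are solutions with any prescribed values at a point.
\end{proof}

For example, take nonzero spaces $E_i$ and $V_{ij}=\Hom(E_j,E_i)\times\Hom(E_i,E_j)$, with
\[
(a,a')^*=(a',a),\qquad(a,a')(b,b')=(ab,b'a'),\qquad\langle(a,a'),(b,b')\rangle=\tr ab-\tr a'b'.
\]
With $z_{ij}=(\beta_{ij},\beta_{ji})$ we obtain the matrix version of \eqref{darboux} \cite{ZM}. For $\dim E_i=1$ the three-form is that of \cite{N23}.

To pass to a scalar potential we need the following fact.

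\begin{lemma}\label{lemma-potential}
Let $b_{ij}=b_{ji}$, $i\ne j$, be functions of $t$ such that $\partial_kb_{ij}$ is symmetric in $i,j,k$ whenever these are distinct. Then $b_{ij}=\partial_i\partial_jf$ for some function $f$.
\end{lemma}

\begin{proof}
There is a function $g$ with $\partial_jg=b_{1j}$ for all $j>1$. Let $\partial_1f_1=g$. Then $b_{ij}-\partial_i\partial_jf_1$ vanishes for $i=1$ and is independent of $t_1$ for $i,j>1$. Now use induction on $N$.
\end{proof}

Put $r_{ijk}=\sqrt{u_{ij}}\sqrt{u_{jk}}\sqrt{u_{ki}}$ and define a scalar potential three-form $\cL^{\mathrm D}$ by
\begin{equation}\label{LD}
L^{\mathrm D}_{ijk}=u_{ijk}\,x_{ijk}-2r_{ijk}\sinh x_{ijk},\qquad\text{where}\quad u_{ijk}=2r_{ijk}\cosh x_{ijk}.
\end{equation}
We work near a point with $r_{ijk}\sinh x_{ijk}\ne0$, with alternating branches $x_{ijk}$ that satisfy \eqref{corner} at that point. Then $x_{ijk}=\partial L^{\mathrm D}_{ijk}/\partial u_{ijk}$ and $H_{ijk}=2r_{ijk}\sinh x_{ijk}$. A scalar Lagrangian of this kind is due to \cite{XFP}; our concern is its uniqueness.

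\begin{prop}\label{prop-LD}
The form $\cL^{\mathrm D}$ is consistent and has $\cE=0$. Every solution of the scalar system \eqref{darboux} near the base point gives a solution with $u_{ij}=\beta_{ij}\beta_{ji}$.
\end{prop}

\begin{proof}
Let $K=\{k,l,m,n\}$ and $r^k=r_{K\setminus k}$. By \eqref{bracket},
\[
\{H^k,H^l\}^{kl}=\frac{2r^kr^l}{q^{kl}}\sinh(x^k+x^l).
\]
Since $r^kr^l/q^{kl}=r^mr^n/q^{mn}$ and $x^k+x^l=-x^m-x^n$, we get $\cE=0$. Hence \eqref{dLpot} has the form $(\sum_kx^k)(u_K-\Phi)$, where $\Phi$ does not depend on $u_K$.

Write a solution of \eqref{darboux} as $\beta_{ij}=\sqrt{q_{ij}}\,e^{p_{ij}}$. The system becomes
\[
\D_kq_{ij}=2r_{ijk}\cosh x_{ijk},\qquad\D_kp_{ij}=-\der{H_{ijk}}{q_{ij}},\qquad x_{ijk}=p_{ij}+p_{jk}+p_{ki}.
\]
By Lemma \ref{lemma-potential}, $q_{ij}=u_{ij}$ for some $u$, and the corner equations hold. The derivative of \eqref{dLpot} with respect to $w^k$ is $\D_kx^k-\sum_{l\ne k}\partial H^l/\partial q^{kl}$. It vanishes by the equations for $p$. As $\partial x^k/\partial w^k\ne0$, this gives $u_K=\Phi$. So $\d\cL^{\mathrm D}$ has a double zero along $u$, and $u$ is a solution. The values of $\beta_{ij}$, $u$ and $u_i$ at one point are arbitrary, which proves consistency.
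\end{proof}

\section{Structure of nondegenerate forms}

In this section $d\ge3$, and $\cL$ is a consistent form of either kind. We write $\partial^{kl}$ for a partial derivative with respect to a coordinate on $M^{kl}$.

\subsection{Separation of variables}

\begin{lemma}\label{lemma-sep}
Let $k,l\notin J$ be distinct, $f\in\cU_J^{k,s}$ and $g\in\cU_J^{l,s'}$. Then the Poisson bracket $\{f,g\}$ is constant on $M_J$. If $s\ne s'$, it is zero.
\end{lemma}

\begin{proof}
Let $K=J\cup\{k,l\}$, $s=\{m,n\}$ and $s'=\{m',n'\}$. Then $z_J=z^{kl}$. The space $\cU_J^{k,s}$ is formed from $\partial^{lm}\partial^{ln}H^l$, and $\cU_J^{l,s'}$ is formed from $\partial^{km'}\partial^{kn'}H^k$.

Apply $\partial^{lm}\partial^{ln}\partial^{km'}\partial^{kn'}$ to \eqref{EK}. By Proposition \ref{prop-simplex} the result is zero. No index belongs to more than two of the pairs $lm$, $ln$, $km'$, $kn'$, so by (V2) the terms $\cD_aH^a$ drop out. By (V1), a bracket $\{H^a,H^b\}^{ab}$ drops out unless $\{a,b\}$ meets all four pairs. This requires $\{a,b\}=\{k,l\}$ or $\{a,b\}=s=s'$. Therefore
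\begin{equation}\label{sep}
\big\{\partial^{km'}\partial^{kn'}H^k,\;\partial^{lm}\partial^{ln}H^l\big\}^{kl}=
\begin{cases}
0&\text{if }s\ne s',\\
-\big\{\partial^{km}\partial^{lm}H^m,\;\partial^{kn}\partial^{ln}H^n\big\}^{mn}&\text{if }s=s'.
\end{cases}
\end{equation}
The right hand side does not involve $z^{kl}$. The only field shared by $H^k$ and $H^l$ is $z^{kl}$, so we can differentiate and fix their other arguments independently. This proves the lemma.
\end{proof}

\begin{thm}\label{thm-nogo}
For $d\ge4$ there is no consistent strongly nondegenerate form of either kind.
\end{thm}

\begin{proof}
A face has at least three elements, so it contains two different pairs $s,s'$. By Lemma \ref{lemma-sep}, two complete spaces of functions on $M_J$ would be in involution with each other. This is impossible on a symplectic manifold of positive dimension.
\end{proof}

\begin{lemma}\label{lemma-affine}
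Let $\cL$ be nondegenerate and fix the background. Then $M_J$ can be identified with an open subset of a symplectic vector space $V_J$ such that all functions in all $\cU_J^{k,s}$ are affine. For each $k\notin J$, the affine functions are spanned by the constants and $\sum_s\cU_J^{k,s}$.
\end{lemma}

\begin{proof}
Take distinct $k,l\notin J$. Choose local coordinates $f_a\in\sum_s\cU_J^{k,s}$ and local coordinates $g_b\in\sum_s\cU_J^{l,s}$. The matrix $\{f_a,g_b\}$ is invertible, and it is constant by Lemma \ref{lemma-sep}. So in the coordinates $f_a$, the Hamiltonian vector fields of the $g_b$ are constant and form a frame. They commute, so the brackets $\{g_a,g_b\}$ are constant. Hence $\omega_J$ has constant coefficients in these coordinates, and the $g_b$ are affine. By Lemma \ref{lemma-sep}, every function in any $\cU_J^{k',s}$ has constant brackets with all $f_a$ or with all $g_b$. So it is affine. The last claim follows from completeness.
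\end{proof}

The coordinates in this proof depend holomorphically on the background, and we can normalize them so that $\omega_J$ is the standard symplectic form. For a first order form we make this $t$-dependent canonical change of variables once and for all. It changes \eqref{firstorder} by an exact form and by adding to $H_I$ functions of $t$ and a single field. The spaces $\cU_J^{k,s}$ are not affected.

\subsection{The structure theorem}

\begin{thm}\label{thm-structure}
Let $\cL$ be a consistent nondegenerate $d$-form. Assume that $d=3$, or that $d\ge4$ and $N\ge d+2$. Fix the background, and let $S$ run over the sets of $d-3$ directions.
\begin{enumerate}[\rm(a)]
\item Each $V_J$ is a symplectic direct sum of subspaces $V_{ij|S}$, where $J=\{i,j\}\cup S$.
\item For each $S$, the spaces $V_{ij|S}$ with $i,j\notin S$ form a Darboux algebra, possibly zero.
\item Up to terms that involve at most two fields $z_J$,
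\[
\sum_IH_I\,\d t_I=\sum_S\;\sum_{\substack{i<j<k\\ i,j,k\notin S}}\big\langle z_{ik|S}\,z_{kj|S},\,z_{ji|S}\big\rangle\,\d t_k\wedge\d t_i\wedge\d t_j\wedge\d t_S ,
\]
where $z_{ij|S}$ is the component of $z_{ijS}$ in $V_{ij|S}$.
\item If $\cL$ is a first order form, then $H_I$ is a polynomial of degree at most two in each field.
\end{enumerate}
\end{thm}

For $d=3$ the set $S$ is empty and there is a single Darboux algebra. For $d\ge4$, the cubic term labelled by $S$ is that of a three-dimensional system in which the times $t_S$ are parameters. Conversely, let $\cL_S$ be the three-forms of arbitrary Darboux algebras on the complements of the sets $S$. Then $\sum_S\cL_S\wedge\d t_S$ is consistent by Proposition \ref{prop-darboux}.

\begin{proof}[Proof of {\rm(a)--(c)}]
Let $U^{k,s}\subset V_J^*$ be the space of linear parts of the functions in $\cU_J^{k,s}$. For fixed $k$ these spaces span $V_J^*$. For $d=3$ this is all we need for (a). Let $d\ge4$, and let $W^{k,s}$ be the space orthogonal to all $U^{k,s'}$ with $s'\ne s$, with respect to the Poisson bracket.

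For fixed $k$ the spaces $W^{k,s}$ are independent. Indeed, an element of $W^{k,s}\cap\sum_{s'\ne s}W^{k,s'}$ is orthogonal to every $U^{k,s''}$, so it is zero. By Lemma \ref{lemma-sep}, $U^{l,s}\subset W^{k,s}$ for $l\ne k$. Since the $U^{l,s}$ span $V_J^*$, we get $U^{l,s}=W^{k,s}$. There are at least three directions outside $J$, so $U^{l,s}=U^s$ does not depend on $l$. Thus $V_J^*=\bigoplus_sU^s$ is an orthogonal sum. The dual decomposition is (a), with $s=\{i,j\}$.

A derivative of $H_I$ with respect to three different fields other than $z_J$ lies in two different spaces $\cU_J^{k,s}$. Its linear part is therefore zero. So all derivatives of $H_I$ with respect to four different fields vanish. A third derivative with respect to three different fields is independent of each of the three by Lemma \ref{lemma-affine}, and of the other fields by what we just proved. These derivatives therefore form a constant trilinear form.

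Let the three faces be $\{i,k\}\cup S$, $\{k,j\}\cup S$ and $\{j,i\}\cup S$, and call the trilinear form of $H_{kijS}$ by $c_{kij}$. By the definition of $U^s$, it involves only the components $z_{ik|S}$, $z_{kj|S}$, $z_{ji|S}$. Moreover, fixing two of its arguments in all ways gives functionals that span the dual of the third space. After subtracting these cubic terms from $H_I$, all derivatives with respect to three different fields vanish. The remainder is then a sum of functions of at most two fields.

Now fix $S$ and drop it from the notation. Regard $V_{ij}$ and $V_{ji}$ as two copies of the same space, with $*$ the identity map between them. Define
\[
\langle a,b\rangle=\omega_{ijS}(b^*,a),\qquad\langle ab,e\rangle=c_{kij}(a,b,e),
\]
where $a\in V_{ij}$, $b\in V_{ji}$ in the first formula, and $a\in V_{ik}$, $b\in V_{kj}$, $e\in V_{ji}$ in the second. This gives (c). Axiom (A1) expresses that $\omega$ and $c$ are alternating in their indices and that $\omega$ is skew. Axiom (A2) is the spanning property above.

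Finally, differentiate $E_K$ for $K=\{i,j,k,l\}\cup S$ with respect to $z_{ik|S}$, $z_{jk|S}$, $z_{il|S}$ and $z_{jl|S}$. As in \eqref{sep}, only the brackets on the faces $\{i,j\}\cup S$ and $\{k,l\}\cup S$ contribute, and only through the cubic terms. Their sum is the quadrilinear form \eqref{assoc}. It must vanish, and this is (A3).
\end{proof}

Part (d) is the first statement of the next lemma. The second statement will be used in Section \ref{sect-scalar}.

\begin{lemma}\label{lemma-degree}
Under the assumptions of Theorem \ref{thm-structure}, let $J\subset I$. For a first order form, $H_I$ has degree at most two on $M_J$. For a potential form, $\partial H_I/\partial x_I$ has degree at most two on $M_J$.
\end{lemma}

\begin{proof}
Choose $K\supset I$, and write $H_I=\pm H^k$ and $z_J=z^{kl}$. For distinct $m,n\in J$, apply to \eqref{EK} an operator $\Xi=\partial^{kl}\tilde\partial^{kl}\partial^{lm}\partial^{ln}$, formed from partial derivatives in affine coordinates. By (V1) and (V2), only $\cD_lH^l$ and the brackets containing $H^l$ can contribute. We know that $\partial^{kl}\partial^{lm}\partial^{ln}H^l$ is constant, so $\Xi H^l=0$. This removes the brackets $\{H^l,H^a\}^{la}$ with $a\notin\{k,m,n\}$. It also shows that $\partial^{kl}\tilde\partial^{kl}\partial^{ln}H^l$ is independent of $z^{lm}$, which removes the bracket with $a=m$. The case $a=n$ is the same. What is left is
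\[
\big\{\partial^{kl}\tilde\partial^{kl}H^k,\;\partial^{lm}\partial^{ln}H^l\big\}^{kl}+\Xi\,\cD_lH^l=0 .
\]
For a first order form the last term is $\partial_{t_l}\Xi H^l=0$. The functions $\partial^{lm}\partial^{ln}H^l$ form a complete family on $M^{kl}$, so the third derivatives of $H^k$ along $M^{kl}$ vanish. For a potential form, differentiate once more with respect to $p^{km}$. This removes the last term by (V2), and it replaces $H^k$ by $\pm\partial H^k/\partial x^k$.
\end{proof}

\subsection{The linear problem}

For three-forms, the terms with at most two fields do not lead outside the class of Darboux systems. Single out the direction $N$, put $\zeta_i=z_{iN}$, and write the equations \eqref{EL} for these fields as
\[
\D_k\zeta_i=F_{ik}(t,\zeta_i,\zeta_k,z_{ik})\qquad(i,k<N,\ i\ne k).
\]
Put $A_{ik}=\partial F_{ik}/\partial\zeta_i$ and $B_{ik}=\partial F_{ik}/\partial\zeta_k$.

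\begin{thm}\label{thm-lax}
Let $\cL$ be a consistent nondegenerate first order three-form. Along every solution there are invertible matrices $g_i$ such that $\beta_{ik}=g_i^{-1}B_{ik}\,g_k$ solves the matrix Darboux system \eqref{darboux} in the directions $1,\ldots,N-1$. For fixed $t$, $\zeta_i$ and $\zeta_k$, the map $z_{ik}\mapsto B_{ik}$ is affine and injective.
\end{thm}

\begin{proof}
Solutions pass through every point. So $\D_lF_{ik}=\D_kF_{il}$ holds identically when the derivatives of the fields are replaced using \eqref{EL}. The equations for $z_{ik}$ in the directions $l<N$ do not involve $\zeta$. Differentiating the identity with respect to $\zeta_i$ and $\zeta_k$ therefore gives
\[
\D_lA_{ik}+A_{ik}A_{il}=\D_kA_{il}+A_{il}A_{ik},\qquad
\D_lB_{ik}+B_{ik}A_{kl}=A_{il}B_{ik}+B_{il}B_{lk}.
\]
By the first equation, the system $\D_kg_i=A_{ik}g_i$, $k\ne i,N$, has an invertible solution. The second equation then becomes $\D_l\beta_{ik}=\beta_{il}\beta_{lk}$.

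By Theorem \ref{thm-structure}, $F_{ik}$ is the sum of $z_{ik}\zeta_k$, a function of $(t,\zeta_i,z_{ik})$ and a function of $(t,\zeta_i,\zeta_k)$. So $B_{ik}$ is left multiplication by $z_{ik}$ plus a function of $(t,\zeta_i,\zeta_k)$. Left multiplication is faithful in a Darboux algebra.
\end{proof}

\section{Uniqueness of the scalar three-form}\label{sect-scalar}

We now consider potential forms for one scalar field. Such a form is called \emph{regular} if, for all $J\subset I$, the Jacobian of
\[
\Big(\frac{\partial^2L_I}{\partial u_I^2},\;\frac{\partial^3L_I}{\partial u_I^3}\Big)
\]
with respect to $(u_J,u_I)$ is nonzero at the base point. This holds for generic $L_I$. It holds for $\cL^{\mathrm D}$, where $(\partial^2L_{ijk}/\partial u_{ijk}^2)^{-2}=u_{ijk}^2-4u_{ij}u_{jk}u_{ki}$. A form is called \emph{trivial} if its exterior derivative depends on $t$ only. Adding a trivial form does not change the solutions.

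\begin{thm}\label{thm-scalar}
Let $\cL$ be a consistent regular scalar potential $d$-form with $d\ge3$, whose coefficients may depend explicitly on $t$. Then $d=3$. Near a generic admissible point, $\cL$ is brought to the form $\cL^{\mathrm D}$ of \eqref{LD} by a point transformation $u\mapsto U(t,u)$, multiplication by a constant, and addition of a trivial form.
\end{thm}

In particular, a regular three-form that is consistent in four directions extends to any number of directions.

\begin{proof}
A prime will denote $\partial/\partial x_I$. Put $\Lambda_I=H_I''=(\partial^2L_I/\partial u_I^2)^{-1}$. We have $\partial/\partial x_I=\pm\partial/\partial p_{J'}$ for every face $J'\subset I$. So $\Lambda_I$, $\Lambda_I'$ and $\Lambda_I''$ lie in $\cU_J^{k,s}$ for every $s$, where $I=J\cup\{k\}$. Regularity says that $\Lambda_I$ and $\Lambda_I'$ are coordinates on the two-dimensional manifold $M_J$. Hence $\cL$ is strongly nondegenerate, and $d=3$ by Theorem \ref{thm-nogo}.

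\medskip\noindent\emph{Step 1: a linear equation for $\Lambda_I$.}
By Lemma \ref{lemma-affine}, the space $\mathcal A_{ij}$ of affine functions on $M_{ij}$ is spanned by $1$, $\Lambda_{ijk}$ and $\Lambda_{ijk}'$, for any $k$ and any fixed values of the other fields. Comparing two values of $k$ shows that $\mathcal A_{ij}$ depends on the background only through $t,u,u_i,u_j$.

The vector field $\partial/\partial p_{ij}$ preserves $\mathcal A_{ij}$ and the symplectic form. So it is affine with traceless linear part. In the coordinates $\xi=\Lambda_{ijk}$ and $\eta=\Lambda_{ijk}'$ it reads
\[
\der{}{p_{ij}}=\eta\der{}{\xi}+(\kappa^2\xi+h)\der{}{\eta},
\]
where $\kappa^2$ and $h$ are constant on $M_{ij}$. The number $\kappa^2$ is minus the determinant of the linear part, so it depends only on $t,u,u_i,u_j$. Since $\Lambda_{ijk}'''=\kappa^2\Lambda_{ijk}'$, it is the same for the three faces of any triple, and hence for all faces. Comparing the faces $\{1,2\}$ and $\{3,4\}$ shows that $\kappa^2$ is a function of $t$ and $u$.

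We claim that $\kappa\ne0$. By Lemma \ref{lemma-degree}, $H_{ijk}'$ is a polynomial of degree at most two in $\xi,\eta$, and $\partial H_{ijk}'/\partial p_{ij}=\xi$. Let $c$ be its coefficient of $\xi\eta$. If $\kappa=0$, then the coefficient of $\eta^2$ in this equation gives $c=0$, and the coefficient of $\xi$ gives $hc=1$. This is a contradiction.

Point transformations preserve the class of consistent regular potential forms. Under $u\mapsto U(t,u)$, the variable $x_I$ is divided by $U_u$, so $\kappa$ is multiplied by $U_u$. We may therefore assume that $\kappa=1$.

\medskip\noindent\emph{Step 2: the shape of $H_I$.}
Now $\mathcal A_{ij}$ is spanned by $1$ and two functions $f_\pm(q_{ij})e^{\pm p_{ij}}$. Their Poisson bracket is a nonzero constant, so $f_+f_-$ is proportional to
\[
\rho_{ij}=q_{ij}-b_{ij}(t,u,u_i,u_j)
\]
for some $b_{ij}$. Near a generic point $\rho_{ij}\ne0$, and we may take $f_\pm=\sqrt{\rho_{ij}}\,e^{\pm g_{ij}}$, where $g_{ij}$ is a function of $t,u,u_i,u_j,q_{ij}$. Let $\partial\Gamma_{ij}/\partial q_{ij}=g_{ij}$. Adding the exact form $\d\big(\sum\Gamma_{ij}\,\d t_i\wedge\d t_j\big)$ to $\cL$ replaces $p_{ij}$ by $p_{ij}+g_{ij}$. So we may assume that $g_{ij}=0$.

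The function $\Lambda_I$ is affine on each of its three faces. Integrating twice, we obtain
\begin{equation}\label{shape}
H_I=r_I\big(A_Ie^{x_I}+B_Ie^{-x_I}\big)+\tfrac12\alpha_Ix_I^2+\sigma_Ix_I+\gamma_I,\qquad r_{ijk}=\sqrt{\rho_{ij}}\sqrt{\rho_{jk}}\sqrt{\rho_{ki}}.
\end{equation}
Here $A_I$, $B_I$, $\alpha_I$ depend only on the background, while $\sigma_I$, $\gamma_I$ may also depend on the $q_J$ with $J\subset I$. Regularity implies $A_IB_I\ne0$. The function $H^k$ has the same shape in the variable $x^k$. We give its coefficients the upper index $k$, and note that $A^kB^k=A_IB_I$ and $\sigma^k=\sigma_I$ for $I=K\setminus k$.

\medskip\noindent\emph{Step 3: the simple exponentials.}
Substitute \eqref{shape} into \eqref{EK}, using \eqref{bracket}. On the hyperplane $\sum_kx^k=0$, the result is a sum of polynomials in $x$ multiplied by $1$, $e^{\pm x^k}$ and $e^{\pm x^k\pm x^l}$. The only coincidences among these exponentials are $e^{x^k+x^l}=e^{-x^m-x^n}$, where $K=\{k,l,m,n\}$. So the coefficients of $e^{x^k}$ and $e^{-x^k}$ must vanish. Dividing them by $r^kA^k$ and $r^kB^k$ gives
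\[
\sum_{l\ne k}\bigg[\frac{\alpha^lx^l+\sigma^l-\cD_kb^{kl}}{2\rho^{kl}}\pm\Big(x^l\der{\sigma^l}{q^{kl}}+\der{\gamma^l}{q^{kl}}\Big)\bigg]+\cD_k\log C^k_\pm=0,
\]
with $C^k_+=A^k$ and $C^k_-=B^k$. The three variables $x^l$, $l\ne k$, are independent. Hence $\alpha^l=0$ and $\partial\sigma^l/\partial q^{kl}=0$. As $k$ is arbitrary, $\sigma^l$ depends only on the background. Adding the two equations now gives
\[
\sum_{l\ne k}\frac{\sigma^l-\cD_kb^{kl}}{\rho^{kl}}+\cD_k\log(A^kB^k)=0 .
\]
The variables $q^{kl}$, $l\ne k$, occur only in the denominators. Therefore
\begin{equation}\label{background}
\sigma^l=\cD_kb^{kl},\qquad\cD_k(A^kB^k)=0 .
\end{equation}
With lower indices, the first equation reads
\[
\sigma_{ijk}=\der{b_{ij}}{t_k}+u_k\der{b_{ij}}{u}+q_{ik}\der{b_{ij}}{u_i}+q_{jk}\der{b_{ij}}{u_j}.
\]
The left hand side does not depend on $q$, so $b_{ij}$ does not depend on $u_i$ or $u_j$. The left hand side is also symmetric in $i,j,k$. So $b_{ij}$ does not depend on $u$, and $\partial b_{ij}/\partial t_k$ is symmetric. By Lemma \ref{lemma-potential}, $b_{ij}=\partial_i\partial_jf(t)$. After the point transformation $u\mapsto u-f(t)$ we have $b_{ij}=0$ and $\sigma_I=0$.

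\medskip\noindent\emph{Step 4: the double exponentials.}
The coefficient of $e^{x^k+x^l}=e^{-x^m-x^n}$ is
\[
\frac{r^kr^l}{q^{kl}}A^kA^l-\frac{r^mr^n}{q^{mn}}B^mB^n .
\]
The two fractions are equal, so
\begin{equation}\label{AB}
A^kA^l=B^mB^n .
\end{equation}
Dividing by the same equation with $l$ and $m$ exchanged gives $A^lB^l=A^mB^m$. Thus $\mu=A_IB_I$ is the same function for all $I$, and hence depends only on $t$ and $u$. By \eqref{background} it is constant. Dividing both $u$ and $\cL$ by a constant $c$ leaves $x_I$ unchanged and multiplies $\mu$ by $c$. So we may assume that $\mu=-1$. Then
\[
H_I=2r_I\sinh(x_I+a_I)+\gamma_I,\qquad a_I=\log A_I .
\]
By \eqref{AB}, the sums $\sum_{k\in K}\varepsilon_ka_{K\setminus k}$ lie in $2\pi\mathrm i\,\mathbb Z$. They form a cocycle on the simplex with vertices $1,\ldots,N$. A simplex is acyclic over $\mathbb Z$, so we can choose the branches of the logarithms such that all these sums vanish.

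\medskip\noindent\emph{Step 5: the remainder is trivial.}
Inverting the Legendre transform gives $L_I=L_I^{\mathrm D}-a_Iu_I-\gamma_I$, where $L_I^{\mathrm D}$ is formed with the branch $\tilde x_I=x_I+a_I$. By Step 4, $\cL$ and $\cL^{\mathrm D}$ have the same corner equations. The coefficient of $\d t_K$ in $\d(\cL-\cL^{\mathrm D})$ does not contain $u_K$. It is affine in the four variables $w^k$, because $a_I$ depends only on the background. By \eqref{dLpot} and Propositions \ref{prop-simplex} and \ref{prop-LD}, its restriction to the admissible points is a function of $t$. For fixed $q$ and $y$, the functions $1$ and $w^k=2r^k\cosh\tilde x^k$ are linearly independent on the hyperplane $\sum_k\tilde x^k=0$. So the coefficient is a function of $t$ identically, and $\cL-\cL^{\mathrm D}$ is trivial.
\end{proof}

\section{Relation to the Yang-Baxter equation}

For $d=2$ the separation of variables in Lemma \ref{lemma-sep} is not available, because $K$ has only three elements. For an autonomous first order two-form, \eqref{EK} is the left hand side of the classical Yang-Baxter equation,
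\begin{equation}\label{cybe}
E_{123}=\{H_{12},H_{13}\}_1+\{H_{12},H_{23}\}_2+\{H_{13},H_{23}\}_3 .
\end{equation}
In \cite{CSV}, multiforms are constructed from $r$-matrices. For comparison with Theorem \ref{thm-structure} we record a converse, under a pole condition modelled on that of Belavin and Drinfeld \cite{BD}.

\begin{prop}
Let $M$ be a ball with a holomorphic symplectic form, and let
\[
H(\lambda,\lambda';z,z')=\frac{\Omega(z,z')}{\lambda-\lambda'}+\text{\rm(holomorphic)}=-H(\lambda',\lambda;z',z),\qquad z,z'\in M.
\]
Assume that the mixed Hessian of $\Omega$ is nondegenerate at some point with $z=z'$. Assume also that the two-form with $H_{ij}=H(\lambda_i,\lambda_j;z_i,z_j)$ is consistent for all distinct $\lambda_1,\lambda_2,\lambda_3$. Then $H(\lambda,\lambda')\in\mathfrak g\otimes\mathfrak g$ for a finite-dimensional Lie algebra $\mathfrak g$ of functions on $M$, and $H$ is a classical $r$-matrix for $\mathfrak g/\C$.
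\end{prop}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of all $f$ such that $\{f(z)+f(z'),\Omega\}$ is constant. The function $\Omega$ is symmetric, so its mixed Hessian on the diagonal is a holomorphic metric near the given point. The Hamiltonian vector fields of $\mathfrak g$ are Killing fields of this metric, so $\dim\mathfrak g<\infty$. By Proposition \ref{prop-simplex}, \eqref{cybe} is independent of $z_1,z_2,z_3$. Its residue at $\lambda_1=\lambda_2$ shows that $H(\lambda,\lambda';\cdot\,,z')\in\mathfrak g$. By antisymmetry the same holds in the second argument. Modulo constants, \eqref{cybe} is the Yang-Baxter equation.
\end{proof}

\section{Conclusion}

For nondegenerate systems of hyperbolic type, the pluri-Lagrangian principle determines the algebra behind the equations. In dimension two it gives a Lie algebra with an $r$-matrix, under a pole condition. In dimension three it gives an associative algebra and the Darboux system. In higher dimensions it gives no new interaction. For one scalar field and $d\ge3$ it singles out the KP hierarchy, in its Darboux form, with no free parameters. In these classes the results support the proposal of \cite{SV}, since the principle alone leads to a system with a Lax pair.

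Three matters are not settled here. Degenerate forms are not classified. For several fields, the terms that couple at most two fields are not put in normal form, although for first order three-forms they are controlled by Theorems \ref{thm-structure} and \ref{thm-lax}. Finally, forms with distinguished directions, such as the evolutionary forms of \cite{SV,SNC23}, lie outside the two classes considered.

\appendix

\section{Criticality on all surfaces}\label{app}

Let $u$ be a smooth real field on an open subset of $\mathbb R^N$, $N>d$. For a compactly supported variation $v$, put
\[
\alpha_v=\frac{\d}{\d\epsilon}\Big|_{\epsilon=0}\cL[u+\epsilon v].
\]
The field is critical if $\int_\Sigma\alpha_v=0$ for every compact oriented $d$-dimensional surface $\Sigma$ and every $v$ whose support does not meet $\partial\Sigma$. The form $\d\alpha_v$ is the contraction of $\delta\d\cL$ with the jet of $v$.

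If $u$ is critical, take for $\Sigma$ the boundaries of small $(d+1)$-dimensional balls. Stokes' theorem gives $\d\alpha_v=0$. The jet of $v$ at a point is arbitrary, so $\delta\d\cL=0$ along $u$.

Conversely, suppose that $\delta\d\cL=0$ along $u$. By a partition of unity, we may assume that $v$ is supported in an open ball that does not meet $\partial\Sigma$. Then $\alpha_v$ is a closed form of degree $d<N$ with compact support in this ball. So it has a primitive with compact support in the ball, and $\int_\Sigma\alpha_v=0$ by Stokes' theorem. \qed

\end{document}
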